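\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Ga}{\mathbb{G}_{a}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{On rational additive group actions and the transport equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dubouloz and Liendo that, over
a field of characteristic zero, rational actions of the additive group
on a variety correspond bijectively to rationally integrable
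derivations of its function field. The group law is rewritten as an
invariance condition, and both directions of the theorem follow by
comparing two ring homomorphisms on generators. The infinitesimal form
of this condition, a transport equation, also yields rational slices by
a degree count. We conclude with a proof of the characterization of
regular actions on semi-affine varieties.
\end{abstract}

\maketitle

\section*{Introduction}

In characteristic zero, every action of the additive group $\Ga$ on an
affine variety is the exponential of a unique locally nilpotent
derivation of the coordinate ring, see e.g.\ \cite{Fr}. Dubouloz and
Liendo \cite{DL} found the birational version of this fact. They call a
derivation $\partial$ of the function field $K$ of a variety $X$
\emph{rationally integrable} if all the power series
\[
\exp(t\partial)(f)=\sum_{n\geq0}\frac{\partial^{n}f}{n!}\,t^{n},
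\qquad f\in K,
\]
are rational functions of $t$. Their main theorem
\cite[Theorem 1.5]{DL} puts these derivations in bijection with the
rational $\Ga$-actions on $X$.

The proof in \cite{DL} first determines the structure of a nontrivial
action. Following Koshevoi \cite{Ko}, it expands the group law in two
time variables and identifies coefficients repeatedly, so as to obtain
a \emph{rational slice}: a generator $s$ of $K$ over the field of
invariants on which $\Ga$ acts by translations. (This structure theorem
goes back to Rosenlicht \cite{Ro}; see \cite{Br,Po} for modern
treatments.) Taylor's formula in $s$ then shows that the action is an
exponential. Slices can be avoided by adapting the classical argument
for affine varieties, as Cid and Liendo \cite[\S2]{CL} do, after Daigle
\cite{Da}, in their work on the multiplicative group. On that route one
transfers the group law to power series in two variables, expands it by
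the binomial theorem for one implication, and uses the addition formula
for exponentials for the other.

The proof given here (Theorem~\ref{thm:main}) needs no slice, no
binomial expansion of the group law and no addition formula. We write
the group law of $\alpha:\Ga\times X\dashrightarrow X$ in the form
\[
\alpha(t-u,\alpha(u,x))=\alpha(t,x).
\]
It then says that certain functions on $\Ga\times X$ are invariant
under a family of transformations with velocity $D=\partial-d/dt$. The
solutions of the transport equation $DF=0$ are visibly the series
$\exp(t\partial)(f)$, and one comparison of this family with $\exp(uD)$
gives both implications. The passage to $\Ga\times X$ is borrowed from
the affine theory: for a locally nilpotent $\partial$, the element $-t$
is a slice of $D$, and $\exp(t\partial)$ is the restriction of the
associated Dixmier map \cite[Chapter 1]{Fr}. Our contribution is the
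observation that this device proves the correspondence itself.

The existence of rational slices now becomes a quick consequence
(Proposition~\ref{prop:slice}). We keep Koshevoi's idea of considering
the numerator and the denominator of $\alpha^{*}f$, but his computation
is replaced by the remark that $D$ lowers the degree of a monic
polynomial.

The last section treats the second theorem of \cite{DL}, on regular
actions on semi-affine varieties (Theorem~\ref{thm:regular}). There we
follow the original use of the valuative criterion, and the gain is not
in length: we remove the appeal to Rosenlicht's theorem and justify two
steps left implicit in \cite{DL}. No result of \cite{DL} is used
anywhere in this note.

\section{Rational actions of the additive group}

We fix a field $k$ of characteristic zero, not necessarily
algebraically closed. Varieties are geometrically integral, separated
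and of finite type over $k$. We let $X$ be a variety and $K$ its
function field. A rational vector field on $X$ is a $k$-derivation of
the constant sheaf of rational functions, that is, a $k$-derivation of
$K$. We view $K(t)$ inside $K((t))$, so that
$K(t)\cap K[[t]]=K[t]_{(t)}$ is the local ring of $\Ga\times X$ at the
generic point of $\{0\}\times X$.

\begin{defn}
A \emph{rational $\Ga$-action} on $X$ is a rational map
$\alpha:\Ga\times X\dashrightarrow X$ whose domain of definition
$\dom(\alpha)$ meets $\{0\}\times X$ and which satisfies the identities
of rational maps
\begin{equation}\label{eq:axioms}
\alpha(0,x)=x,\qquad\alpha(t,\alpha(u,x))=\alpha(t+u,x).
\end{equation}
It is \emph{regular} if it is a morphism.
\end{defn}

A rational map satisfying the first identity is dominant. Passing to
co-morphisms $\varphi=\alpha^{*}$ identifies such maps with the
$k$-algebra homomorphisms of the form
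\begin{equation}\label{eq:phi}
\varphi:K\rightarrow K(t)\cap K[[t]],\qquad
\varphi(f)\equiv f+t\,\partial f\pmod{t^{2}}.
\end{equation}
This congruence defines a $k$-linear map $\partial:K\rightarrow K$,
which is a derivation because $\varphi$ is multiplicative. We call it
the \emph{velocity} of $\alpha$, or of $\varphi$.

After the invertible change of variables $(t,u)\mapsto(t-u,u)$, the
second identity in \eqref{eq:axioms} reads
\begin{equation}\label{eq:law}
\alpha(t-u,\alpha(u,x))=\alpha(t,x).
\end{equation}
The co-morphism of $(u,t,x)\mapsto(t-u,\alpha(u,x))$ is the field
homomorphism
\[
\Phi:K(t)\rightarrow K(t,u),\qquad\Phi(t)=t-u,\qquad
\Phi(f)=\varphi(f)|_{t=u}\quad(f\in K),
\]
which is well defined since $t-u$ is transcendental over $K(u)$. So the
rational $\Ga$-actions on $X$ are the homomorphisms \eqref{eq:phi} such
that
\begin{equation}\label{eq:invariance}
\Phi(F)=F\qquad\text{for all }F\in\varphi(K).
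\end{equation}

\subsection{The correspondence with rational vector fields}

For every derivation $\delta$ of a field $E$ of characteristic zero,
the Leibniz rule shows that
$\exp(t\delta)=\sum_{n\geq0}t^{n}\delta^{n}/n!$ is a ring homomorphism
$E\rightarrow E[[t]]$.

\begin{defn}[\cite{DL}]
A $k$-derivation $\partial$ of $K$ is \emph{rationally integrable} if
$\exp(t\partial)(K)\subset K(t)$.
\end{defn}

Given any $k$-derivation $\partial$ of $K$, we let it act on $K((t))$
coefficientwise and we put $D=\partial-d/dt$. This derivation extends
$\partial$ and sends $t$ to $-1$, so it preserves $K[t]$ and $K(t)$.
Explicitly,
\begin{equation}\label{eq:D}
D\Bigl(\sum a_{n}t^{n}\Bigr)
=\sum\bigl(\partial a_{n}-(n+1)a_{n+1}\bigr)t^{n}.
\end{equation}
Hence, for a series $F\in K[[t]]$ with constant term $f$,
\begin{equation}\label{eq:transport}
DF=0\quad\Longleftrightarrow\quad F=\exp(t\partial)(f).
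\end{equation}

\begin{thm}[{\cite[Theorem 1.5]{DL}}]\label{thm:main}
Taking velocities is a bijection from the set of rational $\Ga$-actions
$\alpha$ on $X$ onto the set of rationally integrable $k$-derivations
$\partial$ of $K$. Its inverse is given by
$\alpha^{*}=\exp(t\partial)$.
\end{thm}

\begin{proof}
If $\partial$ is rationally integrable, then $\exp(t\partial)$ has the
form \eqref{eq:phi}, with velocity $\partial$. So it suffices to show
that a homomorphism \eqref{eq:phi} satisfies \eqref{eq:invariance} if
and only if $\varphi=\exp(t\partial)$.

View $K(t,u)$ inside $K(t)((u))$. For a nonzero $P\in K[t]$, the
element $\Phi(P)$ is a power series in $u$ with constant term $P$,
hence a unit of $K(t)[[u]]$. We thus have two ring homomorphisms
\[
\Phi,\ \exp(uD):K(t)\rightarrow K(t)[[u]].
\]
Both send $t$ to $t-u$, and they send $f\in K$ to $\varphi(f)|_{t=u}$
and to $\exp(u\partial)(f)$ respectively. Since $K$ and $t$ generate
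the field $K(t)$, they always agree modulo $u^{2}$, and they are equal
if $\varphi=\exp(t\partial)$.

Now let $F=\varphi(f)$. If $\Phi(F)=F$, then the coefficient of $u$
gives $DF=0$, so $F=\exp(t\partial)(f)$ by \eqref{eq:transport}.
Conversely, if $\varphi=\exp(t\partial)$, then $DF=0$ by
\eqref{eq:transport}, so $\Phi(F)=\exp(uD)(F)=F$.
\end{proof}

In particular, the field $\{f\in K\mid\alpha^{*}f=f\}$ of invariants of
$\alpha$ is $\Ker\partial$.

\subsection{Existence of rational slices}

The transport equation also gives the structure theorem on which the
proof in \cite{DL} was based. It gives at the same time the equivalence
of rational integrability with Makar-Limanov's notion of local
nilpotency for fields, which is condition (c) below; compare
\cite[Proposition 1.2 and Remark 1.6]{DL}.

\begin{prop}\label{prop:slice}
For a nonzero $k$-derivation $\partial$ of $K$ with kernel $K_{0}$, the
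following are equivalent:
\begin{enumerate}
\item[(a)] $\partial$ is rationally integrable;
\item[(b)] $K=K_{0}(s)$ for some $s$, transcendental over $K_{0}$, with
$\partial s=1$;
\item[(c)] $K$ is the field of fractions of
$\Nil(\partial)=\bigcup_{n\geq1}\Ker\partial^{n}$.
\end{enumerate}
\end{prop}

\begin{proof}
Condition (b) implies (c) because $K_{0}[s]\subset\Nil(\partial)$, and
(c) implies (a) because $\exp(t\partial)$ maps $\Nil(\partial)$ into
$K[t]$.

Assume (a). For $f\in K$, write $\exp(t\partial)(f)=P/Q$ with
$P,Q\in K[t]$ coprime and $Q$ monic. Then $Q(0)\neq0$ and
$f=P(0)/Q(0)$. By \eqref{eq:transport} we have $Q\,DP=P\,DQ$, so $Q$
divides $DQ$. But $\deg DQ<\deg Q$ since $Q$ is monic. Therefore
\[
DQ=0\qquad\text{and}\qquad DP=0.
\]
Take first $f\notin K_{0}$. Then one of $P$ and $Q$, say
$\sum r_{i}t^{i}$, has degree $n\geq1$. By \eqref{eq:D},
$\partial r_{n}=0$ and $\partial r_{n-1}=nr_{n}$, so
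$s=r_{n-1}/(nr_{n})$ satisfies $\partial s=1$. If $g(s)=0$ for a
polynomial $g$ over $K_{0}$, then applying $\exp(t\partial)$ gives
$g(s+t)=0$, so $g=0$.

Now take any $f\in K$ and write $P=\sum c_{i}(t+s)^{i}$ with
$c_{i}\in K$. Since $D(t+s)=0$, the equation $DP=0$ says that all the
$c_{i}$ lie in $K_{0}$. Hence $P(0)\in K_{0}[s]$. Likewise
$Q(0)\in K_{0}[s]$, and so $f\in K_{0}(s)$.
\end{proof}

\begin{cor}
There is a nontrivial rational $\Ga$-action on $X$ exactly when $X$ is
birational to a product $Y\times\mathbb{P}^{1}$, where $Y$ is a variety.
\end{cor}

\begin{proof}
Given such an action, Theorem~\ref{thm:main} and
Proposition~\ref{prop:slice} yield $K=K_{0}(s)$. Being a subextension
of $K/k$, the extension $K_{0}/k$ is finitely generated and $k$ is
algebraically closed in it, so it is the function field of a variety
$Y$. Conversely, if $K=k(Y)(s)$ with $s$ transcendental over $k(Y)$,
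then $d/ds$ is a nonzero rationally integrable derivation.
\end{proof}

\begin{example}
For the derivation $\partial=-x^{2}\,d/dx$ of $k(x)$ considered in
\cite{DL}, the fraction $1/(t+x^{-1})$ is killed by $D$ and has
constant term $x$. By \eqref{eq:transport} it equals
$\exp(t\partial)(x)$, so $\partial$ is rationally integrable. The
denominator $Q=t+x^{-1}$ provides the slice $s=x^{-1}$.
\end{example}

\section{Regular actions on semi-affine varieties}

We call a $k$-derivation of $K$ \emph{regular} if it preserves
$\Gamma(U,\mathcal{O}_{X})$ for every nonempty affine open subset $U$
of $X$, that is, if it comes from a $k$-derivation of the sheaf
$\mathcal{O}_{X}$. The next lemma relies on Krull's intersection
theorem \cite[Theorem 10.17]{AM}: if $I$ is an ideal of a Noetherian
ring, then every element of $\bigcap_{n}I^{n}$ is annihilated by an
element of $1+I$. The algebraic fact behind the lemma is known as the
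weak Fatou property of Noetherian domains \cite{EM}; its proof is
included.

\begin{lem}\label{lem:zero}
The velocity $\partial$ of a rational $\Ga$-action $\alpha$ on a
variety $X$ is regular if and only if
$\{0\}\times X\subset\dom(\alpha)$.
\end{lem}

\begin{proof}
Let $U=\Spec(B)$ be a nonempty affine open subset of $X$, let $f\in B$,
and let $F=\alpha^{*}f=\exp(t\partial)(f)$. If
$\{0\}\times X\subset\dom(\alpha)$, then $F$ is regular on the open
neighborhood $\alpha^{-1}(U)$ of $\{0\}\times U$. So is $dF/dt$, and
its restriction to $\{0\}\times U$ is $\partial f$. Thus
$\partial f\in B$.

Conversely, if $\partial$ is regular, then $F\in B[[t]]$. Write $QF=P$
with $P,Q\in B[t]$ and $Q\neq0$. Truncating $F$ shows that $P$ belongs
to the ideal $(Q,t^{n})$ of $B[t]$ for every $n$. By Krull's theorem in
$B[t]/(Q)$, there is $H\in1+tB[t]$ with $HP\in QB[t]$, that is, with
$HF\in B[t]$. Taking the product of such polynomials as $f$ runs
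through a finite set of generators of $B$, we obtain $H\in1+tB[t]$ such
that $\alpha^{*}B\subset B[t][H^{-1}]$. So $\alpha$ is defined on the
open subset $\{H\neq0\}$ of $\Ga\times U$, which contains
$\{0\}\times U$.
\end{proof}

Put $A=\Gamma(X,\mathcal{O}_{X})$. The variety $X$ is
\emph{semi-affine} when the natural morphism $p:X\rightarrow\Spec(A)$
is proper.

\begin{thm}[{\cite[Theorem 2.1]{DL}}]\label{thm:regular}
Let $X$ be semi-affine. Under the bijection of Theorem~\ref{thm:main},
an action $\alpha$ is regular if and only if its velocity $\partial$ is
regular and is locally nilpotent on $A$.
\end{thm}

\begin{proof}
If $\alpha$ is regular, then so is $\partial$ by Lemma~\ref{lem:zero}.
Moreover $\exp(t\partial)=\alpha^{*}$ maps $A$ into
$\Gamma(\Ga\times X,\mathcal{O}_{\Ga\times X})=A[t]$, so $\partial$ is
locally nilpotent on $A$.

Conversely, assume these two properties. Then $W=\dom(\alpha)$ contains
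$\{0\}\times X$ by Lemma~\ref{lem:zero}, and
$\exp(t\partial):A\rightarrow A[t]$ defines a morphism
$q:\Ga\times X\rightarrow\Spec(A)$ extending $p\circ\alpha$. Take a
point of $\Ga\times X$, viewed as a pair $(\tau,x)$ with values in its
residue field $L$. We must show that it lies in $W$.

The open subset $V=\{u\mid(u,x)\in W\}$ of $\mathbb{A}_{L}^{1}$
contains $0$. Let $\xi:V\rightarrow X$ be the orbit map
$u\mapsto\alpha(u,x)$. The morphism $u\mapsto q(u,x)$ extends
$p\circ\xi$ to $\mathbb{A}_{L}^{1}$. Since $p$ is proper, the valuative
criterion, applied at the finitely many points outside $V$, extends
$\xi$ to a morphism $\xi:\mathbb{A}_{L}^{1}\rightarrow X$. The open
subset $V'=\{u\mid(\tau-u,\xi(u))\in W\}$ of $\mathbb{A}_{L}^{1}$ is
nonempty as well, since it contains $\tau$. As $k$ is infinite,
$V\cap V'$ contains some $a\in k$. Then $(a,x)$ and
$(\tau-a,\alpha(a,x))$ lie in $W$, so
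\[
\beta(t,y)=\alpha(t-a,\alpha(a,y))
\]
is a morphism on an open neighborhood of our point in $\Ga\times X$.

Since $X$ is integral and separated, an identity of rational maps such
as \eqref{eq:law} holds wherever both sides are defined. Setting $u=a$
in \eqref{eq:law} shows that $\beta$ agrees with $\alpha$ on their
common domain, so our point lies in $W$. Hence $\alpha$ is a morphism,
and the identities \eqref{eq:axioms} hold everywhere.
\end{proof}

The two steps added to the argument of \cite{DL} are
Lemma~\ref{lem:zero}, which shows that every point has an orbit map,
and the construction of $\beta$, which is a translation argument in the
style of Weil \cite{We}; compare \cite[Lemma 2]{Kr}. The following
example, taken from \cite[Remark 2]{Kr}, shows that extending all the
orbit maps does not by itself make an action regular.

\begin{example}
Let $p:X\rightarrow\mathbb{A}^{2}=\Spec(k[x,y])$ be the blow-up of the
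origin, and let $\alpha$ be the rational action on the semi-affine
surface $X$ with velocity $\partial=\partial/\partial x$. It is defined
at $(t,z)$ whenever $p(z)+(t,0)\neq(0,0)$. So every orbit map is
defined for all but at most one value of $t$, and it extends to the
whole line because $p$ is proper. However, $\partial(y/x)=-y/x^{2}$
does not belong to the coordinate ring $k[x,y/x]$ of a standard chart
of $X$. Thus $\partial$ is not regular, and neither is $\alpha$.
\end{example}

\end{document}
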